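\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cat}{Cat}

\begin{document}


\title[Meandric systems with many loops]{A short proof of the Fukuda--Nechita theorem on meandric systems with many loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuda and Nechita proved that, for fixed $r\geq 1$, the substitution $t=w/(1+w)^2$ turns the series counting meandric systems of order $n$ with $n-r$ loops into $w^{r+1}(1+w)(1-w)^{1-2r}$ times a polynomial of degree at most $3r-3$. We give a short and self-contained proof. The idea is to rescale also the variable which marks $r$: the classical equation of Lando and Zvonkin then becomes a recurrence, free of denominators, for the polynomials themselves. The recurrence shows in addition that the polynomials have even integer coefficients, that the degree bound is attained, and that their value at $1$ is $2^r\cat_{r-1}$.
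\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the enumeration of meandric systems whose number of loops is close to the maximum. A \emph{meandric system} of order $n$ is a family of disjoint simple closed curves which cross a horizontal line at $2n$ points in total. It is encoded by two non-crossing pairings of these points, one drawn above the line and one below. We write $M_n^{(k)}$ for the number of systems of order $n$ with $k$ loops, and we refer to \cite{DGG97} for background.

Di Francesco, Golinelli and Guitter \cite[Section 2.3]{DGG97} proposed formulas for $M_n^{(n-r)}$ with $r\leq 5$, and reported having proved them for $r\leq 3$. For arbitrary fixed $r$, the form of the generating function was determined by Fukuda and Nechita. Our purpose is to give a simple proof of their main result.

\begin{theorem}[{\cite[Theorems 1.1 and 5.6]{FN19}}]\label{thm:main}
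Fix $r\geq 1$ and put $F_r(t)=\sum_{n\geq r+1}M_n^{(n-r)}t^n$. Then
\begin{equation}\label{eq:main}
F_r\left(\frac{w}{(1+w)^2}\right)=\frac{w^{r+1}(1+w)}{(1-w)^{2r-1}}\,\tilde P_r(w),
\end{equation}
where $\tilde P_r$ is a polynomial of degree at most $3r-3$.
\end{theorem}

The only earlier proof known to us is the one in \cite{FN19}. It builds on Nica's description of irreducible meandric systems in the lattice of non-crossing partitions \cite{Nic16}, and on the moment-cumulant formula of free probability. Here we work directly with the loops, and the proof quotes no outside result.

Our two combinatorial ingredients are known, and we reprove each in a few lines. The first is the decomposition of a meandric system along its leftmost irreducible piece. It is due to Lando and Zvonkin \cite{LZ92,LZ93}, and it appears with the number of loops recorded in \cite[Section 7.2]{DGG97}. The second is the observation of Fukuda and Nechita that, in an irreducible system of order at least two, every loop has at least four points \cite[Proposition 4.3]{FN19}. What is new is the passage from these facts to Theorem \ref{thm:main}, which is the long part of the original proof. We replace it by one substitution, \eqref{eq:subst} below, after which the theorem can be read off from the equation. The same equation settles two points left open in \cite{FN19}: the coefficients of $\tilde P_r$ are integers, and $\tilde P_r(1)\neq 0$.

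Section \ref{sec:irred} contains the two combinatorial lemmas. In Section \ref{sec:count} we prove Theorem \ref{thm:main}, in the more precise form of Theorem \ref{thm:recurrence}; we then draw some consequences and compare the argument with the original one. In Section \ref{sec:small} the recurrence is carried out by hand for $r\leq 3$.

\section{From meandric systems to irreducible ones}\label{sec:irred}

Formally, a meandric system of order $n\geq 0$ is an ordered pair of non-crossing pairings of $\{1,\ldots,2n\}$, whose pairs are called upper and lower \emph{arches}. Its \emph{loops} are the connected components of the graph formed by all the arches. We identify a loop with its set of points, which has even cardinality. Any union of loops, with its points renumbered in increasing order, is again a meandric system. The \emph{defect} of a system is its order minus its number of loops, so that $F_r$ counts the systems of defect $r$. The unique system of order $1$ is called the \emph{circle}; its defect is $0$.

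\begin{definition}\label{def:irred}
Two distinct loops \emph{interlace} if there are points $a<c<b<d$ with $a,b$ on one of them and $c,d$ on the other. The \emph{interlacing graph} of a system has the loops as vertices and the interlacing pairs as edges. A non-empty system is \emph{irreducible} if this graph is connected.
\end{definition}

For example, the system with upper arches $\{1,4\},\{2,3\},\{5,8\},\{6,7\}$ and lower arches $\{1,8\}$, $\{2,7\}$, $\{3,6\}$, $\{4,5\}$ is irreducible, because its two loops $\{1,4,5,8\}$ and $\{2,3,6,7\}$ interlace.

When two loops interlace, each has a point lying between two points of the other. Hence
\begin{equation}\label{eq:star}
\text{a loop contained in an interval does not interlace a loop disjoint from that interval.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:bound}
If an irreducible system other than the circle has defect $s$ and $k$ loops, then $1\leq k\leq s$.
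\end{lemma}
\begin{proof}
Suppose that some loop has only two points $a<b$. Then $\{a,b\}$ is both an upper and a lower arch, so no arch joins a point of $[a,b]$ to a point outside $[a,b]$. This loop therefore interlaces no other loop, and by irreducibility the system is the circle, which was excluded. Thus every loop has at least four points. There are $2(s+k)$ points in all, so $4k\leq 2(s+k)$.
\end{proof}

\begin{lemma}\label{lem:decomp}
Every non-empty meandric system is obtained exactly once by taking an irreducible system $S$, of some order $m$, and inserting an arbitrary (possibly empty) system immediately to the right of each of its $2m$ points.
\end{lemma}
\begin{proof}
Each inserted system occupies an interval, so the insertions create no crossing of arches. By \eqref{eq:star}, the loops of $S$ form a connected component of the resulting interlacing graph, namely the component of the loop through the point $1$. Hence the result determines $S$, and then the inserted systems.

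Conversely, take a non-empty system, and let $S$ be the irreducible system formed by the component of the loop through $1$. Let $L$ be a loop not in $S$, with least point $a$ and greatest point $b$. A loop of $S$ does not interlace $L$, so it is either contained in $[a,b]$ or disjoint from $[a,b]$. By \eqref{eq:star} and connectedness, the same alternative holds for all the loops of $S$. It is the second one, since $1<a$. So $L$ lies in a single one of the gaps which follow the points of $S$. Each gap is therefore a union of loops, that is, a meandric system.
\end{proof}

By \eqref{eq:star} and Lemma \ref{lem:decomp}, Definition \ref{def:irred} agrees with the usual one, which asks that no proper non-empty interval of points be a union of loops.

\section{Counting meandric systems using a change of variables}\label{sec:count}

Give a system of order $n$ and defect $r$ the weight $t^ny^r$, and let
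$$M=M(t,y)=\sum_{r\geq 0}F_r(t)\,y^r$$
be the total weight of all meandric systems, the empty one included. Let $c_{s,k}$ be the number of irreducible systems with defect $s$ and $k$ loops; their order is $s+k$.

\begin{proposition}\label{prop:LZ}
The series $M$ satisfies
\begin{equation}\label{eq:LZ}
M-1-tM^2=\sum_{1\leq k\leq s}c_{s,k}\,y^s\,(tM^2)^{s+k}.
\end{equation}
\end{proposition}
\begin{proof}
Order and defect are additive in Lemma \ref{lem:decomp}, so an irreducible system of order $m$ and defect $s$ contributes $y^st^mM^{2m}$ to $M-1$. The circle contributes $tM^2$. By Lemma \ref{lem:bound}, the others contribute the right hand side.
\end{proof}

We now come to the main step. For $r\geq 1$, take \eqref{eq:main} as the definition of $\tilde P_r$. Since $t^{r+1}$ divides $F_r(t)$, this defines a formal power series in $w$. The following statement contains Theorem \ref{thm:main}.

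\begin{theorem}\label{thm:recurrence}
The series $P=\sum_{r\geq 1}\tilde P_r(w)\,z^r$ satisfies
\begin{equation}\label{eq:P}
P=w^2P^2+\sum_{1\leq k\leq s}c_{s,k}\,z^s\,w^{k-1}(1-w)^{2s-2}\bigl(1+w(1-w)P\bigr)^{2s+2k}.
\end{equation}
Each $\tilde P_r$ is a polynomial with integer coefficients, of degree at most $3r-3$.
\end{theorem}
\begin{proof}
In \eqref{eq:LZ} we substitute
\begin{equation}\label{eq:subst}
t=\frac{w}{(1+w)^2},\qquad y=\frac{(1-w)^2}{w}\,z,
\end{equation}
working with power series in $z$ whose coefficients are formal Laurent series in $w$. At $z=0$ the equation is $F_0=1+tF_0^2$. It determines the coefficients of $F_0$ in $w$ one by one, and $1+w$ is a solution, so $F_0=1+w$. For $r\geq 1$, \eqref{eq:main} says that $F_r\,y^r=(1+w)\,w(1-w)\tilde P_r\,z^r$. Therefore
$$M=(1+w)U\quad\text{and}\quad tM^2=wU^2,\qquad\text{where } U=1+w(1-w)P.$$
The terms of \eqref{eq:LZ} become
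\begin{align*}
M-1-tM^2&=(U-1)(1-wU)=w(1-w)^2\,(P-w^2P^2),\\
y^s(tM^2)^{s+k}&=z^s\,w^k(1-w)^{2s}\,U^{2s+2k}.
\end{align*}
Dividing by $w(1-w)^2$ gives \eqref{eq:P}.

Now take the coefficient of $z^r$ in \eqref{eq:P}. It expresses $\tilde P_r$ as a finite linear combination, with integer coefficients, of terms of two kinds:
\begin{itemize}
\item $w^2\tilde P_i\tilde P_j$, where $i+j=r$;
\item $w^{k-1}(1-w)^{2s-2}\prod_{h=1}^{\ell}\bigl(w(1-w)\tilde P_{i_h}\bigr)$, where $1\leq k\leq s$, $\ell\geq 0$ and $s+i_1+\cdots+i_\ell=r$.
\end{itemize}
All the indices $i,j,i_h$ lie between $1$ and $r-1$. By induction on $r$, these terms are polynomials with integer coefficients. Those of the first kind have degree at most $2+(3i-3)+(3j-3)=3r-4$. Those of the second kind have degree at most
\begin{equation}\label{eq:degree}
(k-1)+(2s-2)+\sum_{h=1}^{\ell}(3i_h-1)=3r-3-(s-k)-\ell\leq 3r-3,
\end{equation}
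as required.
\end{proof}

Theorem \ref{thm:main} is now proved. Equation \eqref{eq:P} also gives further information, which we state using the Catalan numbers $\cat_n=\frac{1}{n+1}\binom{2n}{n}$.

\begin{corollary}\label{cor:more}
For every $r\geq 1$:
\begin{enumerate}
\item the coefficients of $\tilde P_r$ are even;
\item $\tilde P_r$ has degree exactly $3r-3$, with leading coefficient $c_{r,r}$;
\item $\tilde P_r(1)=2^r\cat_{r-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Exchanging the upper and lower pairings preserves the loops, and fixes only systems of defect $0$. Hence $c_{s,k}$ is even for $s\geq 1$. So \eqref{eq:P} gives $P(1-w^2P)\equiv 0$ modulo $2$, and $1-w^2P$ is invertible in $\mathbb Z[w][[z]]$.

(2) By \eqref{eq:degree}, the only term which can reach degree $3r-3$ has $\ell=0$ and $k=s=r$. This term is $c_{r,r}w^{r-1}(1-w)^{2r-2}$. To see that $c_{r,r}>0$, draw $r$ nested upper arches on $\{1,\ldots,2r\}$, $r$ nested upper arches on $\{2r+1,\ldots,4r\}$, and $2r$ nested lower arches on $\{1,\ldots,4r\}$. The loops are $\{i,\,2r+1-i,\,2r+i,\,4r+1-i\}$ for $1\leq i\leq r$. Any two of them interlace, since $i<j<2r+1-i<2r+j$ for $1\leq i<j\leq r$.

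(3) There are two systems of order $2$ with one loop, so $c_{1,1}=2$. At $w=1$, equation \eqref{eq:P} thus reads $P=P^2+2z$. Its solution without constant term is $\frac12(1-\sqrt{1-8z})=\sum_{r\geq 1}\cat_{r-1}(2z)^r$.
\end{proof}

\begin{remark}
Under the hypothesis $\tilde P_r(1)\neq 0$, it is shown in \cite[Corollary 5.8]{FN19} that $M_n^{(n-r)}\sim \tilde P_r(1)\,4^{n-r+1}n^{r-3/2}/\Gamma(r-1/2)$ as $n\to\infty$. The hypothesis was verified there for $r\leq 6$. By Corollary \ref{cor:more} it always holds, and for every fixed $r\geq 1$ the estimate becomes
$$M_n^{(n-r)}\sim\frac{2^r}{r!\,\sqrt{\pi}}\;4^n\,n^{r-3/2}.$$
\end{remark}

\begin{remark}
In \cite{FN19}, two further statistics are marked by variables $A,B$, and $\tilde P_r$ is split accordingly into polynomials $P_{r,a,b}$. Composing the two equations of \cite[Corollary 5.2]{FN19} gives \eqref{eq:LZ} with each $c_{s,k}$ replaced by an element of $\mathbb Z[A,B]$. The proof of Theorem \ref{thm:recurrence} applies unchanged over this ring. So the $P_{r,a,b}$ have integer coefficients too, as was expected in \cite[Remark 5.5]{FN19}.
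\end{remark}

\medskip

Let us finally compare the two proofs. Fukuda and Nechita encode meandric systems by pairs of non-crossing partitions, and pass from irreducible systems to all systems by two moment-cumulant transforms of series in four variables. Each transform is analyzed by an induction over triples $(r,a,b)$. The second induction uses the multivariate Fa\`a di Bruno and Leibniz formulas, and has to follow the powers of $w$, $1+w$ and $1-w$ through every term. They point out that their two equations combine into that of Lando and Zvonkin, but regard the latter as harder to handle because of the square it contains \cite[end of Section 5]{FN19}.

In the proof above the square is an advantage, since it cancels the factor $1+w$ in $tM^2=wU^2$. The rescaling of $y$ then absorbs the growing orders of the zero at $w=0$ and of the pole at $w=1$, for all $r$ at once. Only the two inequalities of Lemma \ref{lem:bound} remain to be used: $k\geq 1$ ensures that \eqref{eq:P} has no denominators, and $k\leq s$ bounds the degree.

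\section{The recurrence for small values of \texorpdfstring{$r$}{r}}\label{sec:small}

As an illustration, we compute the first three polynomials. Equation \eqref{eq:LZ} determines the numbers $c_{s,k}$ recursively from the numbers $M_n^{(k)}$. From \cite[Table I]{DGG97} one finds
$$c_{1,1}=2,\qquad (c_{2,1},c_{2,2})=(8,4),\qquad (c_{3,1},c_{3,2},c_{3,3})=(42,60,18).$$
The coefficients of $z$, $z^2$ and $z^3$ in \eqref{eq:P} then give
\begin{align*}
\tilde P_1&=2,\\
\tilde P_2&=4w^2+16w(1-w)+(1-w)^2(8+4w)\\
&=4w^3-12w^2+4w+8,\\
\tilde P_3&=(8w-4w^2)\tilde P_2+48w^2(1-w)^2+w(1-w)^3(96+64w)+(1-w)^4(42+60w+18w^2)\\
&=18w^6-92w^5+134w^4+8w^3-146w^2+52w+42.
\end{align*}
These agree with the polynomials obtained by computer in \cite[Section 6]{FN19}. Their values at $1$ are $2$, $4$ and $16$, in accordance with Corollary \ref{cor:more}.

\end{document}
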